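\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Baut}{B\mathrm{aut}_1}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\def\lra{\longrightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Classifying spaces of positive Euler characteristic]
{Andr\'e-Quillen cohomology and classifying spaces of positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct rational spaces $X$ with finite dimensional homotopy
whose classifying spaces $\Baut(X)$ are rationally closed manifolds
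of positive Euler characteristic. These manifolds have three nonzero
rational homotopy groups. We then prove a sharp splitting theorem
for $\Baut(X)$ and use it to show that three is the least possible
number.
\end{abstract}
\maketitle

\section{Introduction}
Fibrations with fibre $X$ over simply connected bases are classified
by maps into $\Baut(X)$, the classifying space of the monoid of
self-maps of $X$ homotopic to the identity. Sullivan \cite{Sul}
described its rational homotopy type in terms of the derivations of
the minimal model of $X$. It is a long-standing problem to determine
which rational homotopy types arise in this way, \cite[p.~519]{FHT}.

We study this problem for \emph{$\pi$-finite} $X$, by which we mean
a simply connected rational space with $\dim\pi_*(X)<\infty$. The
space $\Baut(X)$ often has infinite category, \cite{Gat}, and few
finite complexes have been realized. Odd spheres are obvious
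examples, and Lupton and Smith \cite{LS1} realized certain products
of two odd spheres. On the other hand they proved that $S^4$,
$\C P^2$, $\C P^3$ and $\C P^4$ are not classifying spaces of
$\pi$-finite spaces, \cite{LS1}, \cite{LS2}. Recently Bai, Liu and
Zha \cite{BLZ} excluded all even spheres. This leaves open whether
\emph{any} rationally nontrivial finite complex with nonzero Euler
characteristic is the classifying space of a $\pi$-finite space. We
answer this question in the affirmative. (We do not attempt to list
all realizable homotopy types.)

The examples come from commutative algebra. In Section 2 we
construct systems of quadrics together with some linear syzygies
among them which cannot be extended nontrivially to one more
variable. The number of syzygies is chosen so that the extension
problem has, up to changes of coordinates, exactly as many equations
as unknowns.

In Section 3 we recover the generators of a minimal algebra, in a
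range of degrees, from its Andr\'e-Quillen cohomology. A gap in this
cohomology turns out to restrict the algebra severely.

Section 4 contains the topological results. The systems of Section 2
give infinitely many spaces $X$, with homotopy in degrees $2$, $3$
and $4$, for which $H^*(\Baut(X))$ is a finite dimensional complete
intersection of quadrics and cubics (Theorem \ref{exist}). In the
opposite direction we show that the top homotopy group of $\Baut(X)$
splits off as an Eilenberg-MacLane factor as soon as its degree is
about three times that of all the others, and we find the exact
threshold (Theorem \ref{gap}). Finally we prove that no finite
complex with nonzero Euler characteristic and exactly two nonzero
rational homotopy groups is realized (Theorem \ref{two}). This
contains the results on spheres and projective spaces quoted above.

\section{Quadrics with non-extendable linear syzygies}
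In this section we work over $\C$. Let $S=\C[z_1,\ldots,z_n]$, with
homogeneous components $S_i$. For $\lambda\in\C^n$ we write
$\partial_\lambda$ for the derivative in the direction $\lambda$.

\begin{defi}
A \emph{system} of type $(n,c,r)$ consists of a column $q$ of $c$
quadratic forms and an $r\times c$ matrix $\ell$ of linear forms in
$S$ such that $\ell q=0$. An \emph{extension} of $(\ell,q)$ is a
system
\[\tilde\ell=\ell+x\ell',\qquad \tilde q=q+xq'+x^2q''\]
in the variables $z_1,\ldots,z_n,x$. It is \emph{trivial} if it has
the form $(\ell(z+x\lambda),q(z+x\lambda))$. A system is
\emph{non-extendable} if all its extensions are trivial and
$\partial_\lambda q\neq0$ for all $\lambda\neq 0$.
\end{defi}
Thus an extension is a solution of the equations
\begin{equation}\label{ext}
\ell q'+\ell'q=0,\qquad \ell'q'+\ell q''=0,\qquad \ell'q''=0.
\end{equation}

\begin{theorem}\label{system}
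There are infinitely many triples $(n,c,r)$, with $rn-c$ positive
and odd and with
\begin{equation}\label{balance}
c(n+r+1)=r\binom{n+2}{2}+n,
\end{equation}
for which there is a non-extendable system of type $(n,c,r)$ with
rational coefficients.
\end{theorem}

The proof occupies the rest of the section. Let us first choose the
numbers. Put $h=\binom{n+2}{2}-c$ and $f(n)=n^3+4n^2+3n+2$. Then
(\ref{balance}) reads
\begin{equation}\label{balance2}
rh=c(n+1)-n=\tfrac12 f(n)-h(n+1),
\end{equation}
so we need $2h$ to divide $f(n)$. Let $g=626=25^2+1$ and let $b$ be
a large integer with $b\equiv25 \pmod g$ and $b\equiv 3\pmod 4$. Set
\[h=g^3f(b/g)=b^3+4b^2g+3bg^2+2g^3,\qquad n=(h+b)/g.\]
Since $b^2\equiv-1\pmod g$ the number $n$ is an integer. As
$gn\equiv b\pmod h$, the number $h$ divides $g^3f(n)$. Now $h$ is
prime to $g$, in particular odd, and $f(n)$ is even. Hence $2h$
divides $f(n)$ and we obtain integers $c$ and $r$ satisfying
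(\ref{balance}). Further, $(b^2+1)/g\equiv1\pmod4$, so that
$n\equiv3b\equiv1\pmod 4$. Therefore $c$ is even, $r$ is odd and
$rn-c$ is odd. Finally put
\[e=\binom{n+1}{2}-c=h-n-1=(g-1)n-b-1.\]
As $b$ grows we have $b=O(n^{1/3})$, $e=O(n)$, $c\sim n^2/2$ and
$r\sim c/g$. We assume throughout that $b$ is sufficiently large.

We will take for $q$ a general column of quadrics and for the rows
of $\ell$ general linear syzygies of $q$. It is convenient to
describe syzygies dually. Let $D=\C[w_1,\ldots,w_n]$, on which $z_a$
acts as $\partial_a=\partial/\partial w_a$, so that $D_i$ is dual to
$S_i$. Suppose that the entries of $q$ are linearly independent. Let
$C\subset S_2$ be their span and $E=C^\perp\subset D_2$; thus
$\dim E=e$. The space of linear syzygies is the kernel $\Sigma$ of
the multiplication $S_1\otimes C\lra S_3$. Its dual $\Sigma^*$ is the
cokernel of
\[\partial:D_3\lra D_1\otimes D_2/E,\qquad
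\partial G=\sum_a w_a\otimes\partial_aG.\]
A column $q'$ of $c$ linear forms is the same as an element
$\sum z_a\otimes p_a$ of $\Hom(C,S_1)=S_1\otimes D_2/E$. It defines
an \emph{obstruction map} $\Sigma\lra S_2/C$, $\sigma\mapsto\sigma q'$,
which has to vanish on the rows of $\ell$ if the first equation in
(\ref{ext}) is to hold. The transpose of this map is
\begin{equation}\label{obs}
E\lra\Sigma^*,\qquad F\mapsto\sum_a\partial_aF\otimes p_a.
\end{equation}
For a subspace $E'\subset E$ let $K(E')$ be the space of those $q'$
for which (\ref{obs}) vanishes on $E'$. The columns
$q'=\partial_\lambda q$ will be called \emph{translations}. They are
given by $p_a=\lambda w_a$ with $\lambda\in D_1$, and they lie in
$K(E)$.

\begin{lem}\label{general}
Put $\delta=2(g-1)$. For a general $E\subset D_2$ of dimension $e$
the map $\partial$ is injective and
\begin{enumerate}
\item $K(E)$ has dimension $n$ and consists of the translations;
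\item if $E'\subset E$ has codimension $t\leq e-12n$ then
\[\dim K(E')\leq \frac{ct}{g+1}+n(t+\delta^2+3);\]
\item for every nonzero $p\in D_2/E$ the map $D_1\lra\Sigma^*$,
$\lambda\mapsto\lambda\otimes p$, has rank at least $n-\delta-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The injectivity of $\partial$ is an open condition on $E$, and where
it holds the spaces $\Sigma^*$ form a vector bundle. There
conditions (1), (2) and (3) are open as well: they concern the ranks
of maps of vector bundles, and $E'$ and the line through $p$ range
over projective varieties. So it suffices to satisfy each condition
by one example with $\partial$ injective.

We use a graph to build the example. For fixed $\delta\geq12$ a
random $\delta$-regular graph on $n$ vertices has the following
property with probability tending to $1$, \cite{B2}: every set of
$s\leq n/2$ vertices is joined to its complement by at least
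$\delta s/4$ edges. The probability that it has no cycles of length
$3$ or $4$ tends to a positive limit, \cite{B1}. Take a graph
$\Gamma_0$ on the vertices $1,\ldots,n$ with both properties and
delete $b+1$ pairwise disjoint edges. The resulting graph $\Gamma$
has $e$ edges. Let $E$ be spanned by the monomials $w_iw_j$ with
$ij$ an edge of $\Gamma$.

All our maps now commute with the torus which rescales the
variables. Since $\Gamma$ has no loops or triangles, no cubic
monomial has all its derivatives in $E$, so $\partial$ is injective.
Suppose that $w_jw_k\notin E$. If $w_i\otimes w_jw_k$ lies in the
image of $\partial$ then it is a multiple of $\partial(w_iw_jw_k)$.
Inspecting the other terms of the latter we find:
\begin{equation}\label{mono}
w_i\otimes w_jw_k=0\text{ in }\Sigma^*\quad\Longrightarrow\quad
i=j=k,\text{ or $i$ is adjacent to both $j$ and $k$.}
\end{equation}
By Borel's fixed point theorem the worst cases in (2) and (3) are
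attained at fixed points of the torus. So we may assume that $p$ is
a monomial, and then (3) follows from (\ref{mono}). Likewise we may
assume that $E'$ is spanned by the edges of a graph $\Gamma'$
obtained by deleting $t$ edges from $\Gamma$. The space $K(E')$ is
then spanned by weight vectors, and these are of two kinds.

The first kind is $z_a\otimes w_jw_k$ with $a\neq j,k$. If $a$ is
isolated in $\Gamma'$ there are at most $c$ of these. If $a$ has a
neighbour $i$ in $\Gamma'$ then $w_i\otimes w_jw_k$ vanishes in
$\Sigma^*$, and (\ref{mono}) leaves at most $\delta^2+1$
possibilities. When $\Gamma'=\Gamma$ there are none, because two
neighbours of $a$ other than $j$ would form a $4$-cycle with $a$ and
$j$.

The second kind is $\sum_a\gamma_az_a\otimes w_aw_k$, where $k$ is
fixed and $a$ runs over $k$ and the vertices not adjacent to $k$. Let
$\Gamma_k$ be $\Gamma$ with $k$ and its neighbours removed. If $ij$
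is an edge of both $\Gamma_k$ and $\Gamma'$ then, comparing with
$\partial(w_iw_jw_k)$, we get $\gamma_i=\gamma_j$. The graph
$\Gamma_k$ is connected. Indeed each of its vertices lies on at most
two edges of $\Gamma_0$ which are not in $\Gamma_k$, one deleted edge
and one leading to a neighbour of $k$. So a component with at most
$n/2$ vertices would violate the expansion property. Hence each $k$
contributes at most $t+2$ dimensions.

To prove (2) it remains to bound the number $s$ of isolated vertices
of $\Gamma'$. As $\Gamma'$ has at least $12n$ edges,
$n-s\geq24n/\delta$. So in $\Gamma_0$ the isolated vertices are joined
to the others by at least $(\delta/4)\min(s,n-s)\geq6s$ edges. They
therefore meet at least $(\delta s+6s)/2=(g+2)s$ edges of $\Gamma_0$,
and at least $(g+1)s$ edges of $\Gamma$. Thus $s\leq t/(g+1)$, which
gives (2).

For our $E$ the translations form a space of dimension $n$. The
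above analysis shows that, modulo translations, every element of
$K(E)$ has the form $p_a=\gamma_aw_a^2$. To obtain (1) we perturb $E$.
For each vertex $k$ choose an edge $ij$ not containing $k$, using
different edges for different $k$, and a vertex $l\neq i,j,k$ not
adjacent to $k$. Replace the basis element $w_iw_j$ by
$w_iw_j+\epsilon w_kw_l$. This gives a family $E_\epsilon$. If (1)
failed for general $\epsilon$, there would be a section of
$K(E_\epsilon)$ over $\C[[\epsilon]]$ whose value at $\epsilon=0$ is
not a translation. We may represent it by
$p_a(\epsilon)\in D_2[[\epsilon]]$ with $p_a(0)=\gamma_aw_a^2$ and
with some $\gamma_k\neq0$. For this $k$ we have
\[\sum_a\partial_a(w_iw_j+\epsilon w_kw_l)\otimes p_a(\epsilon)
=\partial G(\epsilon)+\mu(\epsilon),\qquad
\mu(\epsilon)\in D_1\otimes E_\epsilon,\]
where $G$ and $\mu$ are uniquely determined power series. Here
$G(0)=\gamma_iw_i^2w_j+\gamma_jw_iw_j^2$ and
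$\mu(0)=-2(\gamma_iw_i+\gamma_jw_j)\otimes w_iw_j$. Take the
coefficient of $\epsilon$ and in it the terms of weight $w_k^2w_l$.
The series $\mu$ contributes nothing, and we find that
$\gamma_kw_l\otimes w_k^2$ is a multiple of
$w_l\otimes w_k^2+2w_k\otimes w_kw_l$. This is a contradiction.
\end{proof}

\begin{rem}
Part (1) says that the algebra $S/(q)$ has no deformations of degree
$-1$ apart from translations. This phenomenon was discovered by
Iarrobino and Emsalem \cite{IE}, and for algebras with Hilbert
function $(1,n,e)$ it is due to Shafarevich \cite{Sha}. We also need
the quantitative version (2) because $\ell$ will contain only a small
part of the syzygies.
\end{rem}

The next lemma deals with the columns $q'$ whose obstruction map has
nearly maximal rank. Fix a general $q$ and let $\mathcal A$ be the
affine space of all $\tilde q=q+xq'+x^2q''$. Its dimension is
$c(n+1)$. Denote by $j(\tilde q)$ the dimension of the cubic part of
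$S[x]/(\tilde q)$.

\begin{lem}\label{cubics}
For $0\leq j\leq13n$ the set of $\tilde q\in\mathcal A$ with
$j(\tilde q)=j$ has codimension at least $rj$.
\end{lem}
\begin{proof}
Let $\Phi$ be the space of cubics in the dual variables
$w_0,w_1,\ldots,w_n$ which are annihilated by the entries of
$\tilde q$; here $w_0$ is dual to $x$. Its dimension is $j(\tilde q)$.
Let $W$ be the span of the first derivatives of the elements of
$\Phi$. An element of $\Phi$ not involving $w_0$ is annihilated by
$q$, and so is zero since $\partial$ is injective. Hence
$\partial/\partial w_0$ embeds $\Phi$ in $W$ and
$\dim W\geq j(\tilde q)$.

We claim that for $1\leq k\leq n/20$ the condition $\dim W\geq k$ has
codimension at least $kc/2$ in the space of \emph{all} columns of
$c$ quadrics in $S[x]$. Choose $\phi_1,\phi_2,\ldots\in\Phi$ so that
the spans $W_i$ of the derivatives of $\phi_1,\ldots,\phi_i$ strictly
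increase, and stop as soon as the dimension is some $\rho\geq k$. Put
$\rho_i=\dim W_i/W_{i-1}$, so $1\leq\rho_i\leq n+1$. Given its
predecessors, $\phi_i$ is determined by the following data:
\begin{itemize}
\item the subspace $L$, of codimension $\rho_i$, of directions in
which its derivative lies in $W_{i-1}$;
\item the resulting linear map $L\lra W_{i-1}$;
\item an element of an affine space over the cubics constant along $L$.
\end{itemize}
The number of parameters is at most
\[\rho_i(n+1)+(n+1)k+\binom{\rho_i+2}{3}\leq
\rho_i\Big((n+1)(k+1)+\frac{(n+2)(n+3)}{6}\Big)\leq\rho_i\,\frac c2,\]
because $1/20+1/6<1/4$. So the sequences $(\phi_i)$ with given
$(\rho_i)$ form a family of dimension at most $\rho c/2$. For each of
them the entries of $\tilde q$ must annihilate $\rho$ independent
quadrics, which amounts to $\rho c$ linear conditions. The claim
follows.

Since $q$ is general the same bound holds in $\mathcal A$. The
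codimension in question is thus at least
$\min(j,\lfloor n/20\rfloor)\,c/2$. This is at least $rj$ because
$r\sim c/626$ and $13/626<1/40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Choose $q$ with rational coefficients so that both lemmas hold. We
will show that $(\ell,q)$ is non-extendable for a general
$\ell\in\Sigma^r$. Such an $\ell$ can be chosen with rational
coefficients. We sort the extensions by the rank $t$ of the
obstruction map of $q'$.

Suppose that $1\leq t\leq e-12n$. By Lemma \ref{general}(2) the
columns $q'$ with this rank form a set of dimension at most
\[te+\frac{ct}{g+1}+n(t+\delta^2+3)=t\Big(\frac c{g+1}+O(n)\Big)<rt.\]
Each of them imposes $rt$ independent linear conditions on $\ell$.
So a general $\ell$ has no such extension.

Suppose that $t>e-12n$. The linear syzygies of $\tilde q$ form a
space of dimension $c(n+1)-\binom{n+3}{3}+j(\tilde q)$. Setting $x=0$
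embeds it in $\Sigma$, since the entries of $q$ are independent. As
$\dim\Sigma=cn-\binom{n+2}{3}$, its image $\Sigma(\tilde q)$ has
codimension $h-j(\tilde q)$. The obstruction map vanishes on
$\Sigma(\tilde q)$, so $j(\tilde q)\leq h-t\leq13n$. By Lemma
\ref{cubics} and (\ref{balance2}) the pairs $(\tilde q,\ell)$ with
$j(\tilde q)=j\leq13n$ and $\ell\in\Sigma(\tilde q)^r$ form a set of
dimension at most
\[c(n+1)-rj+r(\dim\Sigma-h+j)=n+\dim\Sigma^r.\]
For a general $\ell$ the corresponding set of $\tilde q$ therefore
has dimension at most $n$. But this set is invariant under the
substitutions $z\mapsto z+x\lambda$, $x\mapsto\nu x$ with $\nu\neq0$.
They take $q'$ to $\nu q'+\partial_\lambda q$. Our $q'$ is not a
translation, so its orbit has dimension $n+1$. Hence there is no such
extension either.

Finally let $t=0$. By Lemma \ref{general}(1) we may assume, after a
substitution $z\mapsto z+x\lambda$, that $q'=0$. Then (\ref{ext})
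gives $\ell'=0$ and $\ell q''=0$. Regard $q''$ as an element of
$C^*=D_2/E$. If it is nonzero then by Lemma \ref{general}(3) the
equation $\ell q''=0$ imposes at least $r(n-\delta-1)>c$ conditions
on $\ell$. So for a general $\ell$ we must have $q''=0$, and the
extension is trivial.
\end{proof}

\section{Andr\'e-Quillen cohomology of finitely generated minimal algebras}
From now on the ground field is $\Q$. Let $A=(\Lambda V,d)$ be a
minimal Sullivan algebra, with $V=V^{\geq2}$ nonzero and finite
dimensional. The derivations $T=\Der^*(A,A)$ form a dg Lie algebra
and a dg $A$-module with differential $[d,-]$. Its cohomology is the
Andr\'e-Quillen cohomology $H^*_{AQ}(A,A)$, cf.\ \cite{BL}. As a
module $T$ is semifree on the partial derivatives $\partial_v$, of
degree $-|v|$, and by minimality $T\otimes_A\Q=V^*$ has zero
differential.

Let $N$ be the top degree of $V$. Put $Y=(V^N)^*$ and $r=\dim Y$.
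The elements of $V^N$ do not occur in the differential of any
generator. Hence $H^{-N}(T)=T^{-N}=Y$, and $T$ vanishes in lower
degrees.

Recall the acyclic closure of $A$, i.e.\ the model of the path
fibration, \cite{FHT}. It is a Sullivan extension $P=A\otimes U$ with
$H^*(P)=\Q$, where $U=\Lambda\bar V$ and $\bar V^k=V^{k+1}$. The
element $d\bar v$ lies in $A^+\otimes U$ and is equal to $v$ modulo
decomposables.

\begin{lem}\label{lowest}
Let $C$ be a dg $A$-module with $H^i(C)=0$ for $i<p$. Then
$H^i(C\otimes_AP)=H^i(C)$ for $i\leq p$.
\end{lem}
\begin{proof}
Filter $C\otimes_AP$ by the subcomplexes $C\otimes U^{\leq k}$. The
first is $C$. The subsequent quotients $C\otimes U^k$ have no
cohomology in degrees $\leq p$.
\end{proof}

\begin{prop}\label{compare}
Let $G$ be a graded quotient of $V^*$. Suppose that the composite
$H^*(T)\lra V^*\lra G$ is surjective, and is injective in degrees
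$<p$. Then $V^*$ and $G\otimes U$ are isomorphic in degrees $<p-1$.
\end{prop}
\begin{proof}
The kernel $T'$ of the map of $A$-modules $T\lra G$ has no cohomology
in degrees $<p$. By Lemma \ref{lowest} the same holds for the first
term of the exact sequence
\[0\lra T'\otimes_AP\lra T\otimes_AP\lra G\otimes U\lra0.\]
The last term has zero differential. The middle term is
quasi-isomorphic to $V^*$ since $T$ is semifree.
\end{proof}

Suppose now that
\begin{equation}\label{gaphyp}
H^{-i}(T)=0\quad\text{for }m<i<N,
\end{equation}
and put $s=N-m-1$. Taking $G=Y$ and $p=-m$ we get
\begin{equation}\label{dual}
(V^{N-k})^*\cong Y\otimes U^k\quad\text{for }k<s.
\end{equation}
Let us identify this isomorphism when $V^N$ is spanned by one element
$y$ and $U^k=\bar V^k$. Represent $\partial_v$ by a cocycle
$\sum\xi_\mu\otimes\mu$ of $T\otimes_AP$, where $\mu$ runs over the
monomials of $U$ and $\xi_1\equiv\partial_v$ modulo $A^+T$. Its image
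in $U^k$ is $\sum\xi_\mu(y)_0\,\mu$, where the subscript $0$ denotes
the constant term. Take the component of the cocycle condition in
$T\otimes1$, evaluate it on $y$ and discard decomposables. We obtain
\[\partial_v(dy)\equiv\sum_w\pm\,\xi_{\bar w}(y)_0\,w,\]
the sum being over a basis of $V^{k+1}$. So, up to signs,
(\ref{dual}) is the map $(V^{N-k})^*\lra V^{k+1}$ given by the
quadratic part of $dy$.

\begin{prop}\label{cases}
Assume (\ref{gaphyp}) with $m\geq 1$ odd and $N\geq3m+1$. Put
$Z=V^{\leq m+1}$ and $M=V^{\geq N-m}$. Then $Z$ is concentrated in
even degrees, $dZ=0$, and one of the following holds:
\begin{enumerate}
\item $r=1$ and the quadratic part of $dy$ is a nondegenerate form in
the variables $V^{<N}$;
\item $V=Z\oplus M$, $N\geq2m+3$ and $\Lambda\bar Z$ vanishes above
degree $m$;
\item $V=Z\oplus M$, $N=3m+1$, $r\geq2$ and $Z=V^{m+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
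Note that $s\geq2m$. The interval $m<k<s$ is invariant under
$k\mapsto k'=N-1-k$, and in it (\ref{dual}) gives
\[\dim\bar V^{k'}=r\dim U^k\geq r\dim\bar V^k.\]
Together with the same inequality for $k'$ this shows that
\begin{equation}\label{nodec}
U^k=\bar V^k\quad\text{and}\quad\dim\bar V^k=\dim\bar V^{k'}
\quad\text{for }m<k<s.
\end{equation}
For $r\geq2$ it shows that these spaces vanish, i.e.\ $V=Z\oplus M$.
An element of $\bar Z$ of even degree would have a power, with
exponent at least $2$, of degree strictly between $m$ and $2m$. This
contradicts (\ref{nodec}). Hence $Z$ is even, and $dZ=0$ by parity.

Observe that (1) holds if $r=1$ and $U^k=\bar V^k$ for $0<k\leq m$.
Indeed, the quadratic part of $dy$ then pairs $V^{N-k}$ perfectly
with $V^{k+1}$ for $0<k<s$, and these pairs involve all degrees from
$2$ to $N-1$. Consequently if $N=3m+1$ and $Z=V^{m+1}$ we are in case
(1) or (3). Let us exclude this situation. In particular we exclude
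$m=1$, $N=4$, so that $N\geq2m+3$.

Let $e_1\leq e_2\leq\ldots$ be the degrees of a basis of $\bar Z$.
Suppose that $e_1+\ldots+e_i>m$, with $i$ minimal. This sum is at
most $2m$ and is the degree of a nonzero decomposable monomial. By
(\ref{nodec}) it is equal to $2m=s$, so $e_i=m$. The same argument
applied to $e_1+e_i$ gives $e_1=m$, which is the excluded situation.
Thus $\Lambda\bar Z$ vanishes above degree $m$.

If $r\geq2$ we now have (2). If $r=1$ and $\dim Z\leq1$ we have (1).
If $\dim Z\geq2$ then $e_1<m/2$. Were $V$ different from $Z\oplus M$,
(\ref{nodec}) would give a $k$ with $m<k\leq(N-1)/2$ and
$\bar V^k\neq0$. There would then be a decomposable monomial of degree
$k+e_1<(N-1+m)/2\leq s$, which is impossible. So (2) holds.
\end{proof}

\begin{rem}
For $N=4$ and $r=1$ the nondegeneracy of $dy$ was obtained by a direct
calculation in \cite[Theorem 4.1]{LS1}. See also \cite{Yam}, where the
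elliptic spaces with one dimensional $H^{<0}(T)$ are determined.
\end{rem}

\section{Rational homotopy types of classifying spaces}
Let $X$ be a non-contractible $\pi$-finite space with minimal model
$A$, and keep the notation of Section 3. Let $\g\subset T$ be the dg
Lie subalgebra consisting of $T^{\leq-2}$ and the cocycles of degree
$-1$. It is finite dimensional. We use the fact that $\g$ is a Lie
model of $\Baut(X)$, \cite[\S11]{Sul}, \cite{Tan}. In other words the
Chevalley-Eilenberg algebra $C^*(\g)$, whose generators of degree
$i+1$ are dual to $\g^{-i}$, is a Sullivan model of this space. In
particular
\[\pi_{i+1}\Baut(X)\cong H^{-i}_{AQ}(A,A)\quad\text{for }i\geq1,\]
cf.\ also \cite{BL}, and Whitehead products correspond to commutators.

\begin{theorem}\label{exist}
For each triple $(n,c,r)$ of Theorem \ref{system} there is a space $X$
whose only nonzero homotopy groups are $\pi_2=\Q^n$, $\pi_3=\Q^c$ and
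$\pi_4=\Q^r$, and for which
\[H^*(\Baut(X))\cong\Q[x_1,\ldots,x_k]/(f_1,\ldots,f_k),\qquad
k=r(n+1)-c.\]
Here $|x_i|=2$ and the $f_i$ form a regular sequence of $rn-c$
quadrics and $r$ cubics. The space $\Baut(X)$ has homotopy in degrees
$2$, $3$ and $5$ only. It has the rational homotopy type of a closed
smooth manifold with Euler characteristic $2^{rn-c}3^r$.
\end{theorem}
\begin{proof}
Let $(\ell,q)$ be a non-extendable system with rational coefficients.
Take $X$ with minimal model
\[A=\Lambda(z_1,\ldots,z_n,u_1,\ldots,u_c,y_1,\ldots,y_r),\qquad
dz=0,\quad du=q,\quad dy=\ell u,\]
where $|z_i|=2$, $|u_i|=3$ and $|y_i|=4$. The derivations of negative
degree are as follows; generators which are not mentioned go to zero.
\begin{itemize}
\item In degree $-1$ we have $\theta:u\mapsto q',\ y\mapsto\ell'u$.
\item In degree $-2$ we have the space $\mathfrak t$ of derivatives
$\partial_\lambda$ in the variables $z$, and the space $J$ of
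derivations taking the $y_i$ to linear forms in $z$.
\item In degree $-3$ we have $\eta:u\mapsto q''$.
\item In degree $-4$ we have $Y$.
\end{itemize}
The derivations $[d,\theta]$, $\theta^2+[d,\eta]$ and $[\theta,\eta]$
vanish on $z$ and $u$. Their values on $y$ are the three left-hand
sides of (\ref{ext}). Moreover $-[d,\partial_\lambda]$ is the derivation
$\theta$ with $(\ell',q')=(\partial_\lambda\ell,\partial_\lambda q)$,
so the differential is injective on $\mathfrak t$.

Choose a complement $H$ to $[d,\mathfrak t]$ in $\g^{-1}$. Then
$\mathfrak h=H\oplus J\oplus T^{-3}\oplus Y$ is a dg Lie subalgebra of
$\g$ with acyclic quotient. Its even part $J\oplus Y$ is central in
$\mathfrak h$ and consists of cocycles. Therefore $\Baut(X)$ is
modelled by $C^*(\mathfrak h)$, and this is the Koszul complex of the
$rn+r$ polynomials
\begin{equation}\label{koszul}
\ell'q'+\ell q'',\qquad\ell'q''
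\end{equation}
on the vector space $H\oplus T^{-3}$. A complex zero of these
polynomials is an extension of $(\ell,q)$, and so is trivial. Its
component in $H\otimes\C$ is then $-[d,\partial_\lambda]$, which forces
$\lambda=0$. Thus the origin is the only zero, and the number of
variables is at most $rn+r$.

On the other hand the first equation in (\ref{ext}) imposes at most
$r\binom{n+1}{2}$ linear conditions on $\theta$. By (\ref{balance})
the number of variables is at least
\[cn+rc-r\binom{n+1}{2}-n+c=rn+r.\]
It follows that (\ref{koszul}) is a homogeneous system of parameters,
hence a regular sequence, and $H^*(\Baut(X))$ is the quotient by it.
The map $q''\mapsto\ell q''$ is injective, again because the origin is
the only zero. So we can use $c$ of the relations to eliminate the
variables $q''$. This leaves $k$ generators of degree $2$, $rn-c$
quadrics and $r$ cubics, whose Koszul complex is the minimal model.

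The cohomology has dimension $2^{rn-c}3^r$ and is concentrated in even
degrees. It satisfies Poincar\'e duality in dimension $2(rn-c)+4r$,
which is not divisible by $4$. In such a dimension, if it is at least
$5$, every simply connected rational space with Poincar\'e duality is
the rationalization of a closed smooth manifold,
\cite[Theorem 13.2]{Sul}.
\end{proof}

We now turn to obstructions. The top homotopy group of $\Baut(X)$ is
$\pi_{N+1}=Y$. Let us say that it \emph{splits off} if $\Baut(X)$ is
equivalent to the product of $K(Y,N+1)$ and its own $N$th Postnikov
stage. This happens if and only if there is a map
$\Baut(X)\lra K(Y,N+1)$ inducing the identity on $\pi_{N+1}$. Write
$Q=C^*(\g)$. Its generators of degree $N+1$ are elements $c_y$ indexed
by a basis of $V^N$. The condition is that each $c_y$ be equal, modulo
decomposables, to a cocycle of $Q$.

\begin{prop}\label{split}
In cases (1) and (2) of Proposition \ref{cases} the top homotopy group
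of $\Baut(X)$ splits off.
\end{prop}
\begin{proof}
Let $\xi\in Q\otimes\g$ be the universal Maurer-Cartan element. Then
$D=d_Q+d+\xi$ is a differential on $Q\otimes A$. With a suitable choice
of signs we have $Dy\equiv c_y$ modulo decomposables.

In case (1) put $F=Dy$. It is a cocycle of the dg subalgebra
$Q\otimes\Lambda V^{<N}$, and we will take its critical value. Let $v$
run over a basis of $V^{<N}$. Modulo $Q^+$ and decomposables the
elements $\partial_vF$ also form a basis of $V^{<N}$. By induction on
the degree there is a map of graded $Q$-algebras
$\sigma:Q\otimes\Lambda V^{<N}\lra Q$ with $\sigma(\partial_vF)=0$ for
all $v$. The map $\tau=d_Q\sigma-\sigma D$ is a derivation along
$\sigma$ which vanishes on $Q$. Hence
\[d_Q\sigma(F)=\tau(F)=\sum_v\pm\,\tau(v)\,\sigma(\partial_vF)=0.\]
Clearly $\sigma(F)\equiv c_y$ modulo decomposables.

In case (2) the subalgebra $R=Q\otimes\Lambda Z$ is preserved by $D$.
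Since $2(N-m)>N+1$, for $v\in M$ we can write
\[Dv=\alpha(v)+\Delta(v),\qquad\alpha(v)\in R,\quad
\Delta(v)\in R^+\otimes M.\]
Then $\Delta$ makes $R\otimes M$ into a dg $R$-module, and $\alpha$ is a
cocycle of degree $1$ in $K=\Hom_R(R\otimes M,R)$. For degree reasons
no element of $V^N$ occurs in any $\Delta(v)$. So there is a map of dg
$Q$-modules $Q\otimes Y\lra K$. We claim that it is a
quasi-isomorphism. Filtering by the degree in $Q$, it suffices to prove
that $K_0=\Lambda Z\otimes M^*$ has cohomology $Y$, or that the kernel
$K'$ of the projection $K_0\lra Y$ is acyclic.

The complex $K_0$ is a subcomplex of $T$ and coincides with it in
degrees $\leq-m-2$. By (\ref{gaphyp}) the lowest nonzero cohomology
group of $K'$, if there is one, has degree $p\geq-m-1$. Let $P_Z$ be the
acyclic closure of $\Lambda Z$. By Lemma \ref{lowest} the middle term of
the exact sequence
\[(Y\otimes\Lambda\bar Z)^{p-1}\lra H^p(K'\otimes_{\Lambda Z}P_Z)\lra
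(M^*)^p\]
is nonzero. Both $Y\otimes\Lambda\bar Z$ and $M^*$ vanish above degree
$m-N$. So $p\leq m-N+1\leq-m-2$, a contradiction. The claim is proved.

Consequently there are cocycles $\kappa_y\in Q$ and an element
$\beta\in K^0$ such that
\[\alpha(y)=\kappa_y+D\beta(y)-\beta(\Delta y).\]
The last term is decomposable. So is $D\beta(y)$: the generators of $R$
of degree $N$ lie in $Q$, and the linear part of $d_Q$ on them is dual
to the differential of $\g$ on $Y$, which is zero. Therefore
$\kappa_y\equiv\alpha(y)\equiv c_y$ modulo decomposables.
\end{proof}

\begin{theorem}\label{gap}
Let $X$ be $\pi$-finite and let $\pi_n$ be the top nonzero homotopy
group of $\Baut(X)$. Suppose that all other homotopy groups of
$\Baut(X)$ vanish above degree $2a$, where $a\geq1$. If $n\geq6a$, or if
$n=6a-1$ and $\dim\pi_n=1$, then $\pi_n$ splits off.
\end{theorem}
\begin{proof}
Apply Proposition \ref{cases} with $m=2a-1$ and $N=n-1$. The hypotheses
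exclude case (3), so Proposition \ref{split} applies.
\end{proof}

\begin{rem}
For every $a$ the theorem fails when $n=6a-1$ and $\dim\pi_n=2$. Take
generators $z_1,z_2$ of degree $2a$, columns $u_1,u_2$ of two generators
of degree $4a-1$ each, and a column $y$ of two generators of degree
$6a-2$. Let the only nonzero differential be $dy=z_1u_1+z_2u_2$. The
derivations of degree $\leq-2a$ are spanned by those of the form
$\partial_y$, $\partial_u$, $z\partial_y$ and $\partial_z$. The
differential takes the $\partial_u$ bijectively to the $z\partial_y$,
up to sign, and is injective on the span of the $\partial_z$. So the
required gap is present. Now let $|x|=2a$. Choose $2\times2$ matrices
$L_1,L_2$ and a vector $v$ with $[L_1,L_2]v\neq0$, and put
\[Dy=(z_1+xL_1)u_1+(z_2+xL_2)u_2,\quad Du_1=x(z_2+xL_2)v,\quad
Du_2=-x(z_1+xL_1)v.\]
Then $D^2y=x^3[L_1,L_2]v$, and $D^2$ vanishes on the other generators.
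The element $D-d$ of $\Q[x]\otimes\g$ defines a map of graded algebras
$\phi:Q\lra\Q[x]$, and on generators $\phi d_Q$ is given by the
components of $D^2$. Thus $\phi d_Q$ kills all generators of degree
$<n$ but not all the $c_y$. It follows that some $c_y$ is not a cocycle
modulo decomposables.
\end{rem}

Our last result shows that the three homotopy groups of $\Baut(X)$ in
Theorem \ref{exist} cannot be reduced to two.

\begin{theorem}\label{two}
Let $X$ be $\pi$-finite and not contractible. If $\Baut(X)$ has finite
dimensional rational cohomology and nonzero Euler characteristic, then
it has at least three nonzero homotopy groups.
\end{theorem}
\begin{proof}
By Halperin's theorem, \cite{Hal}, \cite[\S32]{FHT}, the minimal model
of such a space is the Koszul complex of a regular sequence
$f_1,\ldots,f_k$ in a polynomial ring on $k$ generators of even degree.
Suppose that there are at most two nonzero homotopy groups. Then all
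the polynomial generators have the same degree $m+1$, with $m$ odd, and
all the $f_i$ are forms of the same degree $l\geq2$. Hence $k=r$ and
$N=l(m+1)-2$. Moreover $H^{<0}(T)=Y\oplus H^{-m}(T)$, and both summands
have dimension $r$.

Let $l\geq3$, so that Proposition \ref{cases} applies. The top homotopy
group cannot split off, since $K(\Q^r,m+1)$ has infinite dimensional
cohomology. We are therefore in case (3). Put $h=\dim Z$. By
(\ref{dual}) we have $V=Z\oplus C\oplus V^N$, where $C=V^{2m+1}$ has
dimension $rh$. Then
\[T^{-m}=\Hom(C,Z)\oplus\Hom(V^N,C).\]
In particular $h\geq1$. The differential maps $T^{-m}$ into
$\Hom(V^N,\Lambda^2Z)$, a space of dimension $r\binom{h+1}{2}$. The
coboundaries in $T^{-m}$ are spanned by the $[d,\partial_z]$; the other
derivations of degree $-m-1$ exist only for $m=1$, lie in $\Hom(V^N,Z)$
and are cocycles. Thus
\[r=\dim H^{-m}(T)\geq rh^2+r^2h-r\binom{h+1}{2}-h\geq(r^2-1)h.\]
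This is impossible because $r\geq2$.

Let $l=2$, so that $N=2m$. If a cocycle $\theta$ of degree $-m$ vanishes
on $V^m$ then it vanishes on $A^m$, and so $\theta^2=0$. Its class then
has zero Whitehead square, i.e.\ is a common zero of the quadrics $f_i$,
and must be zero. Hence $H^{<0}(T)\lra V^*$ is injective, and in
particular $m\geq2$. Choose a quotient $G$ of $V^*$ onto which
$H^{<0}(T)$ maps isomorphically and apply Proposition \ref{compare} with
$p=0$. In degrees $-m$ and $-m-1$ it gives
\[\dim V^m=r\dim U^m+r>\dim V^{m+1},\qquad
\dim V^{m+1}=r\dim U^{m-1}\geq\dim V^m.\]
This contradiction completes the proof.
\end{proof}

\begin{rem}
The theorem excludes every even sphere, every complex or quaternionic
projective space, the Cayley plane, and all Cartesian powers of these
spaces. The case of a single even sphere is due to Bai, Liu and Zha
\cite{BLZ}, and that of $\C P^2$, $\C P^3$ and $\C P^4$ to Lupton and
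Smith \cite{LS1}, \cite{LS2}. It also shows that neither the quadrics
nor the cubics can be dispensed with in Theorem \ref{exist}.
\end{rem}

\end{document}
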